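\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bQ}{\overline{\mathbb{Q}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\frM}{\mathfrak{M}}
\newcommand{\x}{\times}
\newcommand{\ox}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
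\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hod}{Hod}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ev}{ev}

\title[Symmetric products and singular moduli spaces]
{Symmetric products and the Hodge structures of singular moduli spaces of bundles and pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14H60. Secondary: 14D20, 14F43, 14N35.}
\keywords{Moduli space, stable pair, intersection cohomology, Hodge atom.}

\begin{document}

\begin{abstract}
Let $X$ be a compact Riemann surface of genus at least two. We show that, for any rank and any degree, the intersection cohomology of the moduli space of semistable bundles on $X$ is, up to Tate twists, a direct sum of total cohomologies of products of symmetric powers of $X$ and copies of its Jacobian. The same is true for the moduli spaces of $\tau$-semistable pairs, whether or not $\tau$ is critical. The main step identifies the intersection cohomology of the moduli space of bundles with a generalized eigenspace of quantum multiplication on a moduli space of pairs.
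\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $X$ is a connected smooth projective complex curve of genus $g\geq 2$, $J$ is its Jacobian, and $X_k=\Sym^kX$. Given $n\geq 2$ and $d\in\ZZ$, write $M(n,d)$ for the moduli space of semistable bundles with these invariants. For $d>0$ and $\tau\in I=(\frac dn,\frac d{n-1})$, write $\frM_\tau(n,d)$ for the moduli space of $\tau$-semistable pairs $(E,\phi)$, $\phi\in H^0(E)$. Requiring $\det E\cong L$, for a line bundle $L$ of degree $d$, gives $M(n,L)$ and $\frM_\tau(n,L)$. All these varieties are projective. They are usually singular when $\gcd(n,d)>1$ or when $\tau$ is critical, respectively.

Mu\~noz \cite{Mu} proved that the Hodge structures of the stable loci are built from summands of tensor powers of $H^1(X)$. One would like to know how these summands are put together. In low rank they assemble into the cohomology of the following varieties.

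\begin{definition}
An \emph{elementary variety} is a product $B=X_{k_1}\x\cdots\x X_{k_s}\x J^t$, with $s,t\geq 0$ and $1\leq k_i\leq g-1$. Its \emph{length} is $s+t$.
\end{definition}

For rank two this goes back to the flips of Thaddeus \cite{Th}. For bundles of rank three and coprime degree it is due to G\'omez and Lee \cite{GL}. It has been conjectured that, for all coprime $n$ and $d$, the derived category of $M(n,L)$ has a semiorthogonal decomposition into derived categories of elementary varieties \cite{GL,BGM,LM}. For $n=2$ this is a theorem of Tevelev and Torres \cite{TT,Te}. Sink and Tevelev \cite{ST} proved an analogue for a noncommutative resolution of the singular space $M(2,\cO)$. In arbitrary rank there are formulas for the Hodge numbers, both for pairs \cite{MR1} and for the intersection cohomology of $M(n,d)$ \cite{MR2}. These are alternating sums with denominators, and they do not show that such a decomposition exists.

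We prove that the decomposition exists at the level of Hodge structures, in every rank, and that it persists for the singular moduli spaces. For direct sums $H,H'$ of polarizable rational Hodge structures, write $H\approx H'$ if their simple summands can be matched so that corresponding ones differ by a Tate twist.

\begin{theorem}\label{thm:bundles}
For all $n\geq 2$ and $d\in\ZZ$, coprime or not, there are elementary varieties $B_1,\ldots,B_N$ of length at most $n-1$ such that
$$
IH^*(M(n,L))\approx H^*(B_1)\oplus\cdots\oplus H^*(B_N).
$$
Likewise, $IH^*(M(n,d))$ is equivalent to a direct sum of terms $H^*(B\x J)$, with $B$ elementary of length at most $n-1$.
\end{theorem}

\begin{theorem}\label{thm:pairs}
Let $\tau\in I$ be arbitrary. There are integers $N_B\geq 0$, indexed by the elementary varieties of length at most $n-1$ and depending only on $g,n,d,\tau$, such that
$$
IH^*(\frM_\tau(n,L))\approx\bigoplus_B H^*(B)^{\oplus N_B},\qquad
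IH^*(\frM_\tau(n,d))\approx\bigoplus_B H^*(B\x J)^{\oplus N_B}.
$$
\end{theorem}

For a very general curve the multiplicities are unique. The statements concern Hodge structures only, and the conjecture on derived categories is not proved here. One cannot in general ask for a single Tate twist on each $H^*(B_i)$ (Remark \ref{rem:sharp}).

The proof has two parts. First, flips of pairs with a flag at one point express the class of a smooth $\frM_\tau$ as a combination of elementary varieties. The coefficients are rational numbers of unknown sign. We show that they count Hodge atoms in the sense of Katzarkov, Kontsevich, Pantev and Yu \cite{KKPY}, so they are non-negative integers. Small resolutions then give the case of critical $\tau$.

For bundles this is not enough. Atoms are defined for smooth varieties, and a direct summand of $\bigoplus H^*(B_i)$ need not be of the same form. For $d$ large, let $\pi:\frM_{\tau_m^+}\to M$ be the forgetful map from the first chamber of pairs, with fixed or free determinant. Let $\kappa_\pi$ be quantum multiplication by the first Chern class, counting only curves contracted by $\pi$, each with weight $1$. The second part of the proof is the following result.

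\begin{theorem}\label{thm:eigen}
Let $d>n(2g-2)$, and write $(n,d)=m(n_0,d_0)$ with $n_0,d_0$ coprime. Set $h=d_0-n_0(g-1)$ and $\epsilon=(-1)^{n_0(g-1)(m-1)}$. Choose $\zeta$ such that $\epsilon\zeta^h$ is a primitive $m$-th root of unity. Then the generalized eigenspace of $\kappa_\pi$ on $H^*(\frM_{\tau_m^+},\bQ)$ for the eigenvalue $hm\zeta$ is isomorphic to $IH^*(M,\bQ)$ as a representation of the Hodge group.
\end{theorem}

The primitivity condition is parallel to the coprimality condition on the weight in the work of P\u adurariu and Toda \cite{PT}.

\section{Hodge structures and atoms}\label{sec:atoms}

\subsection{Hodge structures up to twist}

Let $\Hod$ be the universal Hodge group. It is pro-reductive, and its rational representations are the polarizable Hodge structures modulo Tate twists. Thus $H\approx H'$ means that $H$ and $H'$ are isomorphic representations of $\Hod$. This can be checked after extending scalars to $\bQ$.

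\begin{lemma}\label{lem:distinct}
For very general $X$, distinct elementary varieties $B$ give non-isomorphic representations $H^*(B)$. These are linearly independent in the representation ring.
\end{lemma}

\begin{proof}
The image of $\Hod$ in $\GL(H^1(X))$ is $\Sp(2g)$. Its representation ring is the polynomial ring on $\lambda_k=\bigwedge^kH^1(X)$, $1\leq k\leq g$. By Macdonald's description of $H^*(X_k)$,
$$
H^*(X_k)=\sum_{i=0}^k(k-i+1)\lambda_i,\qquad H^*(J)=\lambda_g+2\sum_{i=0}^{g-1}\lambda_i .
$$
So $H^*(X_1),\ldots,H^*(X_{g-1}),H^*(J)$ are also polynomial generators, and the $H^*(B)$ are the monomials in them.
\end{proof}

\subsection{Atoms}

Let $Y$ be connected, smooth and projective. Let $\Lambda_Y=\QQ[[q,t]]$, where $q^\beta$ are the Novikov variables for numerical classes of effective curves, and $t=(t_i)$ are coordinates for a homogeneous basis $T_i$ of the Hodge classes of $Y$. This ring is a domain. Let $\kappa$ be big quantum multiplication, at the point $\sum t_iT_i$, by the Euler class
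$$
c_1(Y)+\sum_i\left(1-\tfrac12\deg T_i\right)t_iT_i .
$$
It is an endomorphism of $H^*(Y)\ox\Lambda_Y$ commuting with $\Hod$.

The generalized eigenspaces of $\kappa$ over an algebraic closure of the fraction field of $\Lambda_Y$ are representations of $\Hod$, defined over $\bQ$ up to isomorphism. We call them the \emph{atoms} of $Y$. They are the representations underlying the Hodge atoms of \cite{KKPY}, where the eigenspaces are taken at a general point of the associated analytic space. Put
$$
\At(Y)=\sum_{E\text{ atom of }Y}\la E\ra ,
$$
an element of the free abelian group on the isomorphism classes of $\bQ$-representations of $\Hod$. No relation is imposed between $\la E\oplus E'\ra$ and $\la E\ra+\la E'\ra$. For disconnected $Y$ we sum over the components.

\begin{theorem}[\cite{KKPY,Ir1,IK}; see also \cite{Ir2}]\label{thm:KKPY}
Let $Y$ be connected, smooth and projective.
\begin{enumerate}
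\item If $Z\subset Y$ is smooth of codimension $c\geq 2$, then $\At(\mathrm{Bl}_ZY)=\At(Y)+(c-1)\At(Z)$.
\item If $V$ is a vector bundle on $Y$, then $\At(\PP(V))=\rk(V)\At(Y)$.
\item If $K_Y$ is nef, then $\At(Y)=\la H^*(Y)\ra$.
\end{enumerate}
\end{theorem}

Let $\LL$ be the class of the affine line, and put $A=K_0(\Var)\ox\QQ/(\LL-1)$.

\begin{corollary}\label{cor:measure}
If $Y$ is smooth and projective, and $[Y]=\sum N_B[B]$ in $A$ with $B$ elementary and $N_B\in\QQ$, then $\At(Y)=\sum N_B\la H^*(B)\ra$.
\end{corollary}

\begin{proof}
By Bittner's theorem \cite{Bi}, the group $K_0(\Var)$ is generated by smooth projective varieties, subject to the relations $[\mathrm{Bl}_ZY]-[\PP(N_{Z/Y})]=[Y]-[Z]$. By (1) and (2), $\At$ respects these relations. It also kills the elements $[Y\x\PP^1]-2[Y]$, which span the ideal $(\LL-1)$. So it induces a $\QQ$-linear map on $A$.

The canonical class of $X_k$ is $\theta+(g-1-k)\eta$, where $\theta$ is pulled back from the theta divisor and $\eta$ is the ample class of $X_{k-1}$. Hence $K_B$ is nef, and (3) applies.
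\end{proof}

\subsection{Contracted curves}

Let $\pi:Y\to M$ be a morphism to a projective variety, with $-K_Y$ relatively ample. Define
\begin{equation}\label{eqn:kappa}
\kappa_\pi(\alpha)=c_1\cup\alpha+\sum_{\beta\neq0,\ \pi_*\beta=0}(c_1\cdot\beta)\,
\ev_{2*}\bigl(\ev_1^*\alpha\cap[\overline{\mathcal M}_{0,2}(Y,\beta)]^{\mathrm{vir}}\bigr),
\end{equation}
where $c_1=c_1(Y)$. The virtual dimension is $\dim Y+c_1\cdot\beta-1$, so only finitely many $\beta$ contribute.

\begin{lemma}\label{lem:special}
Every generalized eigenspace of $\kappa_\pi$ on $H^*(Y,\bQ)$ is isomorphic to a direct sum of atoms of $Y$.
\end{lemma}

\begin{proof}
Let $R$ be the $\bQ$-algebra generated by the matrix entries of $\kappa$. First set $t=0$, and $q^\beta=0$ whenever $\pi_*\beta\neq0$. This is a ring homomorphism, since a sum of effective classes is contracted only if each summand is. The entries become polynomials, so we may then set the remaining $q^\beta$ equal to $1$. By the divisor axiom, the resulting homomorphism $f:R\to\bQ$ takes $\kappa$ to $\kappa_\pi$.

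The eigenvalues $u_1,\ldots,u_l$ of $\kappa$ are integral over $R$, so $f$ extends to $R[u_1,\ldots,u_l]$. Let $E_j$ be the atom belonging to $u_j$. For an irreducible representation $\rho$, the characteristic polynomial of $\kappa$ on $\Hom_{\Hod}(\rho,H^*(Y,\bQ))$ is $\prod_j(z-u_j)^{[E_j:\rho]}$. Applying $f$, we see that the generalized $\lambda$-eigenspace of $\kappa_\pi$ contains $\rho$ with the same multiplicity as $\bigoplus_{f(u_j)=\lambda}E_j$ does.
\end{proof}

\section{Moduli spaces of pairs}\label{sec:pairs}

A pair $(E,\phi)$ is \emph{$\tau$-stable} if $\mu(E')<\tau$ for every non-zero subbundle $E'\subset E$, and $\mu(E/E')>\tau$ for every proper subbundle $E'$ containing $\phi$. Weak inequalities define semistability. We refer to \cite{BGPG,Mu} for the moduli spaces and the homological algebra of pairs.

We call $\tau\in I$ \emph{critical} if it is rational with denominator less than $n$. Put $\tau_m=d/n$, and write $\tau^\pm$ for values just above and just below $\tau$. The symbols $\frM_\tau$ and $M$ stand for the moduli spaces with either fixed or free determinant. For non-critical $\tau$, $\frM_\tau$ is a fine moduli space.

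\begin{lemma}\label{lem:basic}
For $n\geq2$, the stack of pairs with $\phi\neq0$ is smooth and irreducible, with fixed or free determinant. For every $\tau\in I$ it contains a $\tau$-stable pair.
\end{lemma}

\begin{proof}
Deformations are governed by the complex $\End E\to E$, $\psi\mapsto\psi(\phi)$. Its cokernel is torsion, so there are no obstructions. The trace from its kernel to $\cO$ also has torsion cokernel, so it is onto on $H^1$. Hence the determinant map is smooth.

Taking the quotient $E/\phi(\cO)$ makes our stack an open substack of a vector bundle stack over the stack of coherent sheaves of rank $n-1$ and degree $d$ (or determinant $L$). The latter is irreducible.

As $d>0$, some stable bundle has a section \cite{Su}. So for a general pair of degree $d$, both $E$ and $E/\phi(\cO)$ are stable bundles. Such a pair is $\tau$-stable for all $\tau\in I$. For non-critical $\tau$, the map $\frM_\tau(n,d)\to\Pic^dX$ is smooth and proper, hence onto. For critical $\tau$, irreducibility gives a pair of determinant $L$ which is both $\tau^+$-stable and $\tau^-$-stable, and therefore $\tau$-stable.
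\end{proof}

We shall need the local structure of two morphisms.
\begin{enumerate}
\item[(a)] For critical $\tau$, the map $\frM_{\tau^\pm}\to\frM_\tau$, at a point $(E',\phi)\oplus\bigoplus_{i=1}^sE_i^{\oplus m_i}$. Here $(E',\phi)$ is $\tau$-stable and the $E_i$ are distinct stable bundles of slope $\tau$. Put
$$
a_i=\dim\Ext^1((E',\phi),E_i),\qquad b_i=\dim\Ext^1(E_i,(E',\phi)).
$$
\item[(b)] For $d>n(2g-2)$, the map $\pi:\frM_{\tau_m^+}\to M$, at a point $\bigoplus_{i=1}^sE_i^{\oplus m_i}$ with the $E_i$ distinct and stable. Put $a_i=h^0(E_i)$ and $b_i=0$.
\end{enumerate}
In both cases let $n_i=\rk E_i$, and let $Q$ be the symmetric quiver with
$$
c_{ij}=\dim\Ext^1(E_i,E_j)=n_in_j(g-1)+\delta_{ij}
$$
arrows from $i$ to $j$. Set $V_i=\CC^{m_i}$, $G=\prod\GL(V_i)$, and
$$
T=\bigoplus_{i,j}\Hom(V_i,V_j)^{\oplus c_{ij}},\qquad
W=T\oplus\bigoplus_iV_i^{\oplus a_i}\oplus\bigoplus_i(V_i^*)^{\oplus b_i}.
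$$
A point of $W$ is a representation of $Q$ with some vectors and covectors. Let $W^+$ be the open set where the vectors generate the representation, and $W^-$ the one where the covectors generate its dual. The group $G$ acts freely on both. They are the semistable loci for the characters $(\prod\det_i^{n_i})^{\pm1}$.

The following is a standard consequence of Luna's slice theorem (compare \cite{MR2}).

\begin{proposition}\label{prop:local}
\'Etale locally on the target, and up to factors which are affine spaces, the morphisms in (a) and (b) are $W^\pm/G\to W\git G$ near the origin. The sign is $+$ in case (b).
\end{proposition}

\begin{proof}
In case (a) consider the stack of $\tau$-semistable pairs. In case (b) consider the stack of semistable bundles with an arbitrary section, which is a vector bundle over the stack of semistable bundles. Each is smooth, with good moduli space the target of our morphism. At the given closed point the stabilizer is $G$, and the tangent space is $W$ up to trivial summands. Fixing the determinant removes a trivial summand $H^1(\cO)$. By Luna's theorem, the stack is identified with the quotient of its tangent space by $G$, \'etale locally on the good moduli spaces. Fix $p\in X$. After shrinking, the line bundle $\det E_p$ corresponds to the character $\prod\det_i^{n_i}$.

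A one-parameter degeneration in the stack is a decreasing $\ZZ$-filtration of $E$ by subobjects of the same slope, with $\phi$ in the step of index $0$. The weight of $\det E_p$ on it is $\sum_w w\rk\Gr^wE$. This is non-negative for all filtrations exactly when $E$ has no non-zero quotient bundle of slope $\tau$ (resp.\ $\tau_m$) killing $\phi$. That is the condition of $\tau^+$-stability (resp.\ $\tau_m^+$-stability). In case (a), it is always non-positive exactly when $E$ has no subbundle of slope $\tau$, which is $\tau^-$-stability. The Hilbert--Mumford criterion now identifies these open sets with $W^\pm$.
\end{proof}

\section{Flips for pairs with a flag}\label{sec:flips}

The flip loci of $\frM_\tau$ have a complicated stratification \cite{Mu}. Generic parabolic weights, used as in \cite{BH}, turn them into projective bundles, so that we can argue as Thaddeus does in rank two.

Let $A_r\subset A$ be the span of the elementary varieties of length at most $r$. Then $A_rA_{r'}\subset A_{r+r'}$. Stratifying $\Pic^eX$ by $h^0$ and using Riemann--Roch gives
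$$
[X_e]=[X_{2g-2-e}]+(e-g+1)[J]\quad\text{in }A,\qquad e\geq g,
$$
where $X_e=\emptyset$ for $e<0$. So $[X_e]\in A_1$ for all $e$.

We say that a space $Y\to\Pic^eX$ has \emph{type $r$} if its class in $K_0(\Var/\Pic^eX)\ox\QQ/(\LL-1)$ is the pull-back of some $a\in A_r$. In that case every fibre has class $a$, and $[Y]=a[J]$. Algebraic spaces of finite type are allowed, their classes being defined by stratification.

\begin{lemma}\label{lem:product}
Let $Y\to\Pic^eX$ have type $r$, and let $Z\to\Pic^fX$ satisfy $[Z]\in A_{r'}$. Then the tensor product map $Y\x Z\to\Pic^{e+f}X$ has type $r+r'$.
\end{lemma}

\begin{proof}
By linearity we may assume $Y=B\x\Pic^eX$. Translation then identifies $Y\x Z$ with $B\x Z\x\Pic^{e+f}X$ over $\Pic^{e+f}X$.
\end{proof}

Fix $p\in X$ and $\alpha_1,\ldots,\alpha_n\in(0,1)$ such that $1,\alpha_1,\ldots,\alpha_n$ are linearly independent over $\QQ$. For non-empty $K\subset\{1,\ldots,n\}$, a \emph{$K$-bundle} is a bundle of rank $|K|$ with a full flag at $p$, carrying the parabolic weights $\alpha_i$, $i\in K$. If its degree is $e$, its parabolic slope is
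$$
\mu(K,e)=\frac{e+\sum_{i\in K}\alpha_i}{|K|}.
$$
By the choice of weights, this number determines $(K,e)$.

Let $N(K,e)$ be the moduli space of stable $K$-bundles of degree $e$. Let $P_\tau(K,e)$ be the moduli space of $\tau$-stable pairs consisting of such a parabolic bundle (not necessarily stable) and a section. Here stability is defined as in Section \ref{sec:pairs}, with parabolic slopes. Both spaces are of finite type and map to $\Pic^eX$. Both carry universal families: stable pairs have no automorphisms, and the flag provides a line on which the scalars act with weight one.

The \emph{walls} for $K$ are the numbers $\mu(K',e')$ with $\emptyset\neq K'\subsetneq K$. They form a discrete set.

\begin{lemma}\label{lem:flip}
Let $\tau=\mu(K',e')>\mu(K,e)$ be a wall. There is an integer $c$, depending only on $g$ and the discrete data, such that over $\Pic^eX$ and modulo $\LL-1$,
$$
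[P_{\tau^+}(K,e)]-[P_{\tau^-}(K,e)]=c\,[N(K',e')\x P_\tau(K-K',e-e')].
$$
\end{lemma}

\begin{proof}
Take a properly $\tau$-semistable pair. One of its Jordan--H\"older factors is a $\tau$-stable pair $(E',\phi')$. The others are stable parabolic bundles of slope $\tau$, so each has invariants $(K',e')$. Different factors have disjoint sets of weights, hence there is exactly one such bundle $F$.

It follows that $P_{\tau^\pm}(K,e)$ is the disjoint union of the $\tau$-stable locus and a locus $\cS^\pm$. Here $\cS^+$ consists of the non-split extensions of $(E',\phi')$ by $F$, and $\cS^-$ of the non-split extensions of $F$ by $(E',\phi')$. A point of $\cS^\pm$ determines the two factors, and the extension class up to a scalar.

There are no homomorphisms between the two factors. The only possible $\Ext^2$ is
$$
\Ext^2((E',\phi'),F)=\operatorname{coker}\bigl(H^1(\mathrm{ParHom}(E',F))\to H^1(F)\bigr),
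$$
and it vanishes because evaluation on $\phi'\neq0$ has torsion cokernel. So the two spaces of extensions have constant dimensions $c^\pm$, given by Riemann--Roch. Thus $\cS^\pm$ is the bijective image of the projectivization of a vector bundle of rank $c^\pm$ on $N(K',e')\x P_\tau(K-K',e-e')$. Take $c=c^+-c^-$.
\end{proof}

\begin{proposition}\label{prop:type}
The space $N(K,e)$ has type $|K|-1$. If $|K|\geq2$ and $\tau$ is not a wall, so has $P_\tau(K,e)$. The coefficients of the elementary varieties can be chosen to depend on $X$ only through $g$.
\end{proposition}

\begin{proof}
We use induction on $|K|$. For $|K|=1$, $N(K,e)=\Pic^eX$, and $P_\tau(K,e)$ is $X_e$ or empty. Now let $|K|\geq2$. By induction, $[P_\tau(K'',e'')]\in A_{|K''|}$ for all non-empty $K''\subsetneq K$, provided $\tau$ is not a wall for $K''$.

The section of a pair spans a line subbundle of non-negative degree. So $P_\tau(K,e)$ is empty for $\tau$ beyond a bound independent of $X$. It is also empty for $\tau\leq\mu(K,e)$. Decrease $\tau$ from a large value. A wall $\mu(K',e')$ is never a wall for $K-K'$. By Lemmas \ref{lem:flip} and \ref{lem:product}, each of the finitely many crossings adds a class of type $(|K'|-1)+|K-K'|=|K|-1$. This proves the claim for $P_\tau(K,e)$.

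To treat $N(K,e)$, tensor by a power of $\cO(p)$ so that $H^1$ vanishes for all its points. For $\tau$ just above $\mu(K,e)$, a pair is $\tau$-stable if and only if the parabolic bundle is stable and the section is non-zero. Then $P_\tau(K,e)$ is a projective bundle over $N(K,e)$, and $[P_\tau(K,e)]=(e-|K|(g-1))[N(K,e)]$. Divide by this positive integer.
\end{proof}

\begin{theorem}\label{thm:smooth}
Let $\tau\in I$ be non-critical. There are integers $N_B\geq0$, for $B$ elementary of length at most $n-1$, depending only on $g,n,d,\tau$, such that
$$
\At(\frM_\tau(n,L))=\sum N_B\la H^*(B)\ra,\qquad
\At(\frM_\tau(n,d))=\sum N_B\la H^*(B\x J)\ra .
$$
\end{theorem}

\begin{proof}
Move $\tau$ within its chamber to a rational number, so that it is not a wall. Take $K=\{1,\ldots,n\}$ and the $\alpha_i$ very small. Then a parabolic pair is $\tau$-stable if and only if the underlying pair is. So $P_\tau(K,d)$ is the bundle of full flags of a vector bundle on $\frM_\tau(n,d)$, and its class is $n!\,[\frM_\tau(n,d)]$. By Proposition \ref{prop:type},
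$$
[\frM_\tau(n,L)]=\sum N_B[B],\qquad[\frM_\tau(n,d)]=\sum N_B[B\x J]
$$
in $A$, with rational $N_B$ depending only on $g,n,d,\tau$. Corollary \ref{cor:measure} gives the two formulas.

Now take $X$ very general. By Lemma \ref{lem:distinct} the $\la H^*(B)\ra$ are distinct basis elements. So $N_B$ is the number of atoms of $\frM_\tau(n,L)$ isomorphic to $H^*(B)$, a non-negative integer.
\end{proof}

\section{The critical values}\label{sec:critical}

The dimension estimate in the next proof is of the kind used for quiver moduli in \cite{MeR,Re}.

\begin{proposition}\label{prop:small}
Let $\tau\in I$ be critical, and put $\delta=\tau+1-g-2(n\tau-d)$. If $\delta\leq0$, then $\frM_{\tau^+}\to\frM_\tau$ is a small resolution. If $\delta\geq0$, then $\frM_{\tau^-}\to\frM_\tau$ is a small resolution.
\end{proposition}

\begin{proof}
Both maps are projective and birational, with smooth source, by Lemma \ref{lem:basic}. Take a properly semistable point as in (a), and let $E'$ have rank $n'$ and degree $d'$. Then $n'\tau-d'=n\tau-d$, and
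$$
a_i-b_i=\chi(E_i)-\chi(E'^*\ox E_i)+\chi(E_i^*\ox E')=n_i\delta .
$$
Assume $\delta\leq0$, so that $a_i\leq b_i$ for all $i$. The other case follows by dualizing the local model.

Let $f$ be the dimension of the fibre of $W^+/G\to W\git G$ over the origin. At a point of this fibre all invariants of positive degree vanish. So the representation of $Q$ is nilpotent. Also the covectors vanish on the subrepresentation generated by the vectors, hence they are zero. A nilpotent representation is strictly triangular in a suitable ordered homogeneous basis of $\bigoplus V_i$. As $Q$ is symmetric, these representations form a subset of $T$ of dimension at most
$$
\tfrac12\sum_im_i(m_i-1)+\tfrac12\Bigl(\dim T-\sum_ic_{ii}m_i\Bigr).
$$
Adding the vectors and dividing by the free action of $G$, we get
$$
2f\leq2\sum_ia_im_i+\dim T-\dim G-\sum_i(c_{ii}+1)m_i .
$$
The Luna stratum through the origin is $W^G$, of dimension $\sum c_{ii}$. Its codimension in $W\git G$ is
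$$
\gamma=\sum_i(a_i+b_i)m_i+\dim T-\dim G-\sum_ic_{ii}.
$$
Therefore $2f-\gamma\leq\sum(a_i-b_i)m_i-\sum\bigl(c_{ii}(m_i-1)+m_i\bigr)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
The cohomology of a smooth projective variety is the direct sum of its atoms. So Theorem \ref{thm:smooth} gives the result for non-critical $\tau$. For critical $\tau$, Proposition \ref{prop:small} gives an isomorphism of Hodge structures $IH^*(\frM_\tau)\cong H^*(\frM_{\tau^\pm})$, with a sign depending only on $g,n,d,\tau$.
\end{proof}

\section{Quantum multiplication over the moduli space of bundles}\label{sec:local}

We keep the notation of Theorem \ref{thm:eigen}, and put
$$
Y=\frM_{\tau_m^+},\qquad\lambda=hm\zeta,\qquad\cK=R\pi_*\bQ_Y .
$$
In the local model (b), $E_i$ has rank and degree $r_i(n_0,d_0)$ for some $r_i\geq1$. Hence
$$
a_i=hr_i,\qquad c_{ij}=n_0^2(g-1)r_ir_j+\delta_{ij},\qquad\sum m_ir_i=m,
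$$
and $W\git G=T\git G$. Note that $h\geq2$.

The representation $T$ is self-dual, so $-K_Y$ corresponds locally to the character $\prod\det_i^{hr_i}$. This is a positive multiple of the character defining $W^+$. Thus $-K_Y$ is $\pi$-ample, and $\kappa_\pi$ is defined.

For a contracted class $\beta$, the map $(\ev_1,\ev_2)$ takes values in $Y\x_MY$. So each term of (\ref{eqn:kappa}) is given by a Borel--Moore class on $Y\x_MY$. By \cite[\S8.6]{CG},
$$
H^{BM}_{2\dim Y-2j}(Y\x_MY,\bQ)=\Hom(\cK,\cK[2j]).
$$
In this way $\kappa_\pi$ is induced by a finite sum of morphisms $\cK\to\cK[2j]$. In particular it acts on each total stalk $H^*(\cK_x)$. The spaces of stable maps to fibres of $\pi$, with their obstruction theories, commute with \'etale base change on $M$ and with products by affine spaces. So the action on a stalk can be computed in the local model.

Call $x\in M$ \emph{multiplicity free} if all $m_i=1$, that is, if its stabilizer is a torus.

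\begin{lemma}\label{lem:supports}
The general point of the support of any simple perverse constituent of $\cK$ is multiplicity free.
\end{lemma}

\begin{proof}
The assertion can be checked in the local models. Meinhardt and Reineke \cite[Theorem 1.1 and \S4]{MeR} compute the direct image under $W^+/G\to T\git G$. They show that, in the Grothendieck group of mixed Hodge modules, it is a graded piece of the symmetric algebra, for the direct sum product, on Tate multiples of the intersection complexes of those moduli spaces $M_{\mathbf v}(Q)$ which contain simple representations. The direct image is pure, so its constituents do not cancel in that group. The direct sum maps are finite. So every support is the image of a product $\prod_kM_{\mathbf v_k}(Q)$ of such spaces.

Each vertex of $Q$ has a loop, so each factor has positive dimension. Hence a general point of the image is a sum of pairwise non-isomorphic simple representations.
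\end{proof}

\begin{proposition}\label{prop:stalk}
Let $x\in M$ be multiplicity free. The generalized $\lambda$-eigenspace of $\kappa_\pi$ on $H^*(\cK_x)$ has dimension at most $\dim H^*((IC_M)_x)$. If $x$ is stable, it has dimension one.
\end{proposition}

\begin{proof}
If $x$ is stable, the fibre is $\PP^{hm-1}$ and $\pi$ is locally trivial. The eigenvalues of $\kappa_\pi$ are then $hm$ times the $hm$-th roots of unity, and all are simple. Since $\epsilon^m=1$, we have $\zeta^{hm}=1$, so $\lambda$ is one of them.

In general $G=(\CC^*)^s$. The loops of $Q$ contribute an affine factor, which we discard. Let $x_1,\ldots,x_s$ be the basic characters of $G$. For $S\subset\{1,\ldots,s\}$ put
$$
r_S=\sum_{i\in S}r_i,\qquad C_S=\prod_{i\in S,\ j\notin S}(x_i-x_j)^{c_{ij}}.
$$

\smallskip
\noindent\textbf{Claim 1.} \emph{The total dimension of $(IC_M)_x$ is the dimension of}
$$
R=\bQ[x_i-x_j]\big/\bigl(C_S\ ;\ \emptyset\neq S\subsetneq\{1,\ldots,s\}\bigr).
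$$

Let $Z$ be the quotient of $T$ for a generic character $\theta$ with $\sum\theta_i=0$. It is a smooth semi-projective toric variety \cite{HS}. The map $Z\to T\git G$ is a small resolution \cite{Re}. Indeed, take a semisimple representation with $k$ summands, and let $2u$ be the number of arrows of $Q$ joining the supports of different summands. The fibre over it has dimension $u-k+1$, and its stratum has codimension $2u-k+1$. As $Z$ retracts onto the central fibre, the stalk is $H^*(Z)$ up to shift.

The unstable locus of $T$ is the union, over the $S$ with $\sum_{i\in S}\theta_i>0$, of the coordinate subspaces on which all arrows entering $S$ vanish. The product of the weights of these arrows is $C_S$, and $C_S=\pm C_{S^c}$. So the Stanley--Reisner presentation gives $H^*(Z,\bQ)=R$.

\smallskip
\noindent\textbf{Claim 2.} \emph{The space $H^*(\cK_x)$ is a commutative algebra generated by $x_1,\ldots,x_s$, on which $\kappa_\pi$ is multiplication by $h\sum r_ix_i$. For every non-empty $S$,}
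\begin{equation}\label{eqn:batyrev}
\Bigl(\prod_{i\in S}x_i^{hr_i}-\epsilon^{r_S}\Bigr)\,C_S=0 .
\end{equation}

The variety $Y_Q=W^+/G$ is smooth, semi-projective and toric, with relatively ample anticanonical class. It retracts onto its central fibre, so $H^*(\cK_x)=H^*(Y_Q,\bQ)$. Every complete curve in $Y_Q$ is contracted. Hence $\kappa_\pi$ is small quantum multiplication by $c_1(Y_Q)=h\sum r_ix_i$ at $q=1$.

We use Givental's mirror theorem \cite{Gi}, in the semi-projective form of \cite{Ir3}. As $c_1$ has degree at least $h\geq2$ on every curve, the mirror map is trivial. The small quantum cohomology is therefore generated by the toric divisors $D$, and Batyrev's relation
$$
\prod_{D\cdot\beta>0}D^{D\cdot\beta}=q^\beta\prod_{D\cdot\beta<0}D^{-D\cdot\beta}
$$
holds in it for every effective class $\beta$.

The divisors are $x_i$, taken $hr_i$ times, and $x_i-x_j$, taken $c_{ij}$ times for each ordered pair $i\neq j$. The nef cone is spanned by the $x_i$. Let $\beta$ have degree $1$ on $x_i$ for $i\in S$, and degree $0$ on the other $x_j$. The relation becomes
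$$
\prod_{i\in S}x_i^{hr_i}\cdot C_S=(-1)^{n_0^2(g-1)r_S(m-r_S)}\,C_S .
$$
Since $r_S(m-r_S)\equiv r_S(m-1)$ modulo $2$, the sign is $\epsilon^{r_S}$. This proves the claim.

\smallskip
\noindent\textbf{Claim 3.} \emph{The generalized $\lambda$-eigenspace is a quotient of $R$.}

Let $(\xi_1,\ldots,\xi_s)$ be a point of the spectrum of the algebra of Claim 2. Fix $i$, and let $S=\{j\ ;\ \xi_j=\xi_i\}$. Then $C_S(\xi)\neq0$, so (\ref{eqn:batyrev}) shows that $\xi_i$ is a root of unity. As $\sum r_i=m$, the triangle inequality shows that $h\sum r_i\xi_i=hm\zeta$ only if all $\xi_i=\zeta$. Hence the generalized eigenspace is the localization of the algebra at $(\zeta,\ldots,\zeta)$.

Put $\omega=\epsilon\zeta^h$. At this point, the first factor in (\ref{eqn:batyrev}) takes the value $\epsilon^{r_S}(\omega^{r_S}-1)$. If $S$ is proper and non-empty, then $0<r_S<m$. Since $\omega$ is primitive, this factor is a unit. So $C_S=0$ in the localization.

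For $S=\{1,\ldots,s\}$ the relation is $\prod x_i^{hr_i}=1$. Its derivative in the direction $(1,\ldots,1)$ does not vanish at our point. So the localization, which is Artinian, is generated by the differences $x_i-x_j$. This proves Claim 3, and with Claim 1 the proposition.
\end{proof}

\section{Hodge structures of the moduli spaces of bundles}\label{sec:bundles}

\begin{proof}[Proof of Theorem \ref{thm:eigen}]
For a simple perverse sheaf $P$ on $M$, set
$$
V_P=\bigoplus_i\Hom(P,{}^p\mathcal H^i\cK).
$$
The morphisms $\cK\to\cK[2j]$ which make up $\kappa_\pi$ act on $V_P$. We write a superscript $\lambda$ for generalized $\lambda$-eigenspaces.

Let $\Phi^*$ be either hypercohomology on $M$ or the cohomology of the stalk at a point. Filter $\Phi^*(\cK)$ by
$$
F^k=\bigoplus_i\im\bigl(\Phi^{i+k}({}^p\tau_{\leq i}\cK)\to\Phi^{i+k}(\cK)\bigr).
$$
A morphism $\cK\to\cK[2j]$ induces morphisms ${}^p\tau_{\leq i}\cK\to({}^p\tau_{\leq i+2j}\cK)[2j]$. So $\kappa_\pi$ preserves this filtration. By the decomposition theorem,
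$$
\Gr^k_F\Phi^*(\cK)=\bigoplus_i\Phi^k({}^p\mathcal H^i\cK)=\bigoplus_P\Phi^k(P)\ox V_P ,
$$
and $\kappa_\pi$ acts on the right hand side through the factors $V_P$. Hence
\begin{equation}\label{eqn:gr}
\Gr_F\bigl(\Phi^*(\cK)^\lambda\bigr)=\bigoplus_P\Phi^*(P)\ox V_P^\lambda .
\end{equation}

Over the stable locus, $\pi$ is a fibration in projective spaces. So $IC_M$ is the only constituent whose support meets that locus. Applying (\ref{eqn:gr}) and Proposition \ref{prop:stalk} at a stable point gives $\dim V_{IC_M}^\lambda=1$.

Let $P$ be any other constituent. By Lemma \ref{lem:supports}, there is a multiplicity free point $x$ with $P_x\neq0$. At $x$, (\ref{eqn:gr}) and Proposition \ref{prop:stalk} give
$$
\dim H^*((IC_M)_x)+\dim H^*(P_x)\cdot\dim V_P^\lambda\ \leq\ \dim H^*((IC_M)_x).
$$
Therefore $V_P^\lambda=0$.

Finally take $\Phi^*$ to be hypercohomology. Then (\ref{eqn:gr}) reads
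$$
\Gr_F\bigl(H^*(Y,\bQ)^\lambda\bigr)=IH^*(M,\bQ)\ox V^\lambda_{IC_M}.
$$
By Saito's theory \cite{Sa}, the filtration $F$ and the decomposition of its graded pieces by supports are compatible with Hodge structures. The summands of full support in the ${}^p\mathcal H^i\cK$ are Tate twists of $IC_M$, as one sees on the stable locus. So this equality is $\Hod$-equivariant, with trivial action on the line $V^\lambda_{IC_M}$. As $\Hod$ is pro-reductive, $H^*(Y,\bQ)^\lambda\cong IH^*(M,\bQ)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bundles}]
After tensoring by a line bundle, we may assume $d>n(2g-2)$. By Theorem \ref{thm:eigen} and Lemma \ref{lem:special}, $IH^*(M,\bQ)$ is a direct sum of atoms of $\frM_{\tau_m^+}$. By Theorem \ref{thm:smooth}, each of these is $H^*(B,\bQ)$ if the determinant is fixed, and $H^*(B\x J,\bQ)$ if it is free, with $B$ elementary of length at most $n-1$. Two rational representations which are isomorphic over $\bQ$ are isomorphic over $\QQ$.
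\end{proof}

\begin{remark}\label{rem:examples}
By Lemma \ref{lem:distinct}, the multiplicities for $M(n,d)$ can be found by setting $\LL=1$ in the formula of \cite{MR2}. Theorem \ref{thm:bundles} says that the outcome is always non-negative. As an illustration, let $S_k$ be the class of $H^*(X_{g-1-k})$, and put
$$
U=\sum_{k>0,\ 3\nmid k}S_k,\qquad V=\sum_{k>0,\ 3\mid k}S_k .
$$
Writing $J$ for the class of $H^*(J)$, one finds
\begin{align*}
IH^*(M(2,0))&\approx 4J\sum_{k>0\text{ odd}}S_k,\\
IH^*(M(3,0))&\approx 3JU(2S_0+U+4V)+2J^2\Bigl(\sum_{k>0,\ 3\mid k}k^2S_k+\sum_{k>0,\ 3\nmid k}(k^2-1)S_k\Bigr).
\end{align*}
For even $g$, the first line agrees with the decomposition of \cite{ST}.
\end{remark}

\begin{remark}\label{rem:sharp}
Let $X$ be very general of genus $3$. The intersection Betti numbers of $M(2,\cO)$ are $1,0,1,6,1,6,2,6,1,6,1,0,1$ (see \cite{Ki}). The even part has dimension $8$, which is too small to contain that of $H^*(X_2)$ or $H^*(J)$. So the decomposition of Theorem \ref{thm:bundles} is $H^*(X)^{\oplus4}$. If each copy were twisted as a whole, the one containing $IH^0$ would contribute to $IH^1=0$. Thus the relation $\approx$ in Theorem \ref{thm:bundles} cannot be replaced by a graded isomorphism with one twist for each elementary variety.
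\end{remark}

\end{document}
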